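\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title{On the digits of almost all smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost all $y$-smooth integers up to $x$ have asymptotically as many nonzero digits as a random integer, even when $y$ is as small as $(\log\log\log x)^{1+\eps}$, and that this number obeys the usual central limit theorem for $y$ as small as $(\log\log x)^{1+\eps}$. We treat both the Zeckendorf representation and integer bases. The proofs rest on an essentially best possible bound for exponential sums over $y$-smooth numbers with $y\le\log x$.
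\end{abstract}

\section{Introduction and results}

Bugeaud \cite{Bu18} and Bugeaud and Kaneko \cite{BuKa} studied the following problem, which Bugeaud \cite{Bu19} then extended to the Zeckendorf representation:

\smallskip
\emph{How few nonzero digits can a large integer have, if all its prime factors are small?}
\smallskip

Write $P[N]$ for the greatest prime factor of $N$, with $P[1]=1$. Call $N$ $y$-smooth if $P[N]\le y$, and let $\Psi(x,y)$ be the number of $y$-smooth integers $N \le x$. Apart from multiples of high powers of the base, smooth numbers are expected to have a positive proportion of nonzero digits. The known lower bounds \cite{St,BuKa,Bu19} come from linear forms in logarithms; see \cite{Bu26} for recent work, and \cite{HaSh} for constructions in the opposite direction. These bounds apply to each individual integer, but they never give more than $\log\log N$ nonzero digits, and they are void for $y\ge(\log\log N)^{1+\eps}$.

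Even for a typical smooth number, counting gives little. The argument of Copeland and Erd\H os \cite{CoEr} yields the right number of digits when $\Psi(x,y)=x^{1-o(1)}$, that is, when $y$ exceeds every power of $\log x$. For $y\le \log x$ we have $\Psi(x,y)=x^{o(1)}$, and counting gives only about $\pi(y)$ nonzero digits.

In this paper we solve the problem for almost all $y$-smooth numbers, down to $y=(\log\log\log x)^{1+\eps}$. The digits of $N$ can be read from the position modulo one of $N\xi$, for suitable $\xi$, so we begin with exponential sums. Set $e(z)=\exp(2\pi iz)$.

\begin{theorem}\label{weyl}
For every $\eps>0$ there exists $y_0$ with the following property. Let $y_0\le y\le\log x$, and let $\xi$ be a real number such that
\begin{equation}\label{minor}
|\xi-a/d|\ge x^{-1+\eps}\quad\text{for all integers $a,d$ with $1\le d\le x^{\eps}$.}
\end{equation}
Then
\[
\Bigl|\sum_{N\le x,\ P[N]\le y}e(N\xi)\Bigr|\le\Psi(x,y)\,(\log\log x)\,\exp(-y^{1-\eps}).
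\]
\end{theorem}

The exponent $1-\eps$ is essentially best possible: for some $\xi$ satisfying \eqref{minor}, the sum has modulus at least $2^{-\pi(y)-1}\Psi(x,y)$, see Section 4. Minor arc estimates for these sums were obtained by Fouvry and Tenenbaum \cite{FoTe}, La Bret\`eche \cite{Br} and Harper \cite{Ha}. Harper's, which reaches the smallest values of $y$ among them, requires $y\ge(\log x)^3$. For fixed $y\ge3$ and irrational $\xi$, the numbers $N\xi$ are dense modulo one by Furstenberg's theorem \cite{Fu}, made effective in \cite{BLMV}. Theorem \ref{weyl} shows that they become equidistributed when $(\log\log\log x)^{1+\eps}\le y\le \log x$, for every irrational $\xi$ which is not a Liouville number.

We treat two kinds of numeration together. In both, a non-negative integer is written uniquely as $N=\sum_{t\ge1}u_tG_t$, and $Z(N)$ denotes the number of nonzero digits $u_t$. In base $b\ge2$ we have $G_t=b^{t-1}$ and $0\le u_t<b$, and we put
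\[
g=b,\qquad \mu=(b-1)/b,\qquad v=(b-1)/b^2 .
\]
In the Zeckendorf representation, $G_1,G_2,\ldots$ are the Fibonacci numbers $1,2,3,5,\ldots$, the digits are $0$ or $1$, and $u_tu_{t+1}=0$. We then put
\[
g=\gamma=\frac{1+\sqrt5}{2},\qquad \mu=\frac1{\gamma\sqrt5},\qquad v=\frac1{5\sqrt5}.
\]

\begin{theorem}\label{normal}
Let $0<\eps<1$. If $x$ is large enough in terms of $\eps$ and $g$, and
\[
(\log\log\log x)^{1+\eps}\le y\le\log x,
\]
then all the $y$-smooth integers $N\le x$, with at most $\Psi(x,y)\exp(-y^{1-\eps})$ exceptions, satisfy
\[
|Z(N)-\mu\log_gN|\le\eps\log N .
\]
\end{theorem}

From the point where linear forms in logarithms cease to give information, we can determine the limiting distribution of $Z(N)$.

\begin{theorem}\label{clt}
Let $0<\eps<1$ and
\[
(\log\log x)^{1+\eps}\le y\le\exp\bigl((\log x)^{1/4}\bigr).
\]
Let $\cA$ be the set of $y$-smooth integers $N\le x$, restricted to those coprime to $b$ in the case of base $b$. Then, for every real $z$,
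\[
\frac1{|\cA|}\,\Bigl|\Bigl\{N\in\cA:\ Z(N)\le\mu\log_gN+z\sqrt{v\log_gN}\Bigr\}\Bigr|
\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^z \exp(-w^2/2)\,dw
\]
as $x$ tends to infinity, uniformly in $y$.
\end{theorem}

The coprimality condition removes the long final string of zeros which a very smooth number usually has in base $b$. Central limit theorems of this kind are known for primes and for polynomial values \cite{BaKa,DrSt,DMS}, which form sets of size at least a power of $x$. The set $\cA$ may have fewer than $\exp((\log\log x)^3)$ elements.

The main new step is Lemma \ref{key}. We build a random smooth number $M$ from $O(\log\log x)$ independent factors, whose logarithms grow geometrically. If $M\xi$ is close to a rational with small denominator, we remove the factors one by one, starting with the smallest, and follow the resulting rational approximations. By \eqref{minor}, their denominators must eventually become large. The first large denominator is determined by the factors which remain, but it essentially divides the product of the factors removed. By independence, this is very unlikely.

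Section 2 contains the proof of a more general form of Theorem \ref{weyl}. We apply it to digits in Section 3, and discuss the limits of the method in Section 4.

\section{Proof of Theorem \ref{weyl}}

We use two results from the literature. The first is Bourgain's multilinear estimate for an arbitrary modulus \cite[Theorem 2]{Bo}.

\begin{theorem}\label{bourgain}
For every $\kappa>0$ there exist an integer $h\ge1$ and numbers $0<\eps_0<1$, $\tau_0>0$, $C>0$ with the following property. Let $q\ge2$ be an integer, and let $B_1,\ldots,B_h$ be subsets of $\Z/q\Z$ with $|B_i|>q^{\kappa}$. Assume that, for every divisor $q_1>q^{\eps_0}$ of $q$, every residue class modulo $q_1$ contains fewer than $q_1^{-\kappa}|B_i|$ elements of $B_i$. Then, for $a$ coprime to $q$,
\[
\Bigl|\sum_{x_1\in B_1,\ldots,x_h\in B_h}e(ax_1\cdots x_h/q)\Bigr|\le Cq^{-\tau_0}|B_1|\cdots|B_h| .
\]
\end{theorem}

We need a weighted form. Let $X_1,\ldots,X_h$ be independent random integers, each of which lies in any given class modulo $q_1$ with probability at most $q_1^{-2\kappa}$, for every divisor $q_1>q^{\eps_0}$ of $q$. Then there is $\tau>0$, depending only on $\kappa$, such that
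\begin{equation}\label{weighted}
|\E\,e(aX_1\cdots X_h/q)|\le q^{-\tau},
\end{equation}
provided that $\gcd(a,q)=1$ and $q$ is large in terms of $\kappa$. Indeed, write the law of $X_i$ modulo $q$ as $\int_0^1\mathbf 1_{B(t)}\,dt$, where $B(t)$ is the set of residues of probability greater than $t$. A class modulo $q_1$ contains at most $q_1^{-2\kappa}/t$ elements of $B(t)$. Hence $B(t)$ satisfies the hypotheses of Theorem \ref{bourgain} if $t|B(t)|\ge q^{-\kappa\eps_0}$; the lower bound for $|B(t)|$ follows on taking $q_1=q$. The other values of $t$ carry a mass at most $\int_0^1\min\{q,q^{-\kappa\eps_0}/t\}\,dt\ll q^{-\kappa\eps_0}\log q$. Now \eqref{weighted} follows by multilinearity.

The second result is due to Hildebrand and Tenenbaum \cite[Theorems 1 and 2]{HiTe}.

\begin{theorem}\label{ht}
For $x\ge y\ge2$, define $\alpha>0$ by $\sum_{p\le y}(\log p)/(p^\alpha-1)=\log x$. Put $\zeta(\alpha,y)=\prod_{p\le y}(1-p^{-\alpha})^{-1}$ and $u=\log x/\log y$. Then
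\[
\Psi(x,y)=\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi(1+(\log x)/y)\log x\log y}}
\Bigl(1+O\Bigl(\frac1{\log(u+1)}+\frac1{\log y}\Bigr)\Bigr).
\]
\end{theorem}

For a set $S$ of primes, $[d]_S$ denotes the greatest divisor of $d$ composed of primes of $S$. We shall prove the following statement.

\begin{theorem}\label{general}
Let $b\ge1$ be an integer and $0<\eps\le1/10$. There exist positive numbers $c$ and $K_0$, depending only on $b$ and $\eps$, with the following property. Let $x\ge y\ge3$ and $1\le X\le x$, and let $K$ be an integer with
\begin{equation}\label{Krange}
K_0\le K\le\min\{y^{1-\eps},\ (\log x)/(\log y)^3\}.
\end{equation}
Let $S$ be the set of primes $p\le y$ which do not divide $b$. Assume that
\begin{equation}\label{dioph}
|\xi-a/d|>y^K/X
\end{equation}
for every irreducible fraction $a/d$ with $1\le d\le x^\eps$ and $d/[d]_S\le y^K$. Then
\[
\Bigl|\sum_{X<N\le x,\ [N]_S=N}e(N\xi)\Bigr|\le\Psi(x,y)\,\min\{y,\log x\}\,(\log\log x)\exp(-cK).
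\]
\end{theorem}

In the rest of this section, the positive constants $c_1,c_2,\ldots$ and the implied constants depend at most on $b$ and $\eps$, and ``large'' means large in terms of $b$ and $\eps$. By \eqref{Krange}, both $y$ and $u$ are large. Put
\[
\delta=\eps^2/200,\qquad\eta=\eps\delta/16 .
\]
Let $\cP\subset S$ be the set of primes in $(y/2,y]$, and let $s\ge y/(3\log y)$ be its cardinality. Let $A_k$ denote a product of $k$ independent primes, each uniformly distributed on $\cP$, and set
\[
f_k(\theta)=\E\,e(A_k\theta),\qquad I_r(k)=\int_0^1|f_k(\theta)|^{2r}\,d\theta .
\]
The first three lemmas concern these short products.

\begin{lemma}\label{classes}
If $k\le y^{1-\eps}$ and $y^4\le q\le y^k$, then $\Prob(A_k\equiv a \bmod q)\le q^{-\eps/8}$ for every integer $a$.
\end{lemma}

\begin{proof}
If $m$ is a product of $j$ primes of $\cP$, then, choosing the places of these primes among the $k$ factors of $A_k$, we get
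\begin{equation}\label{div}
\Prob(m\mid A_k)\le(k/s)^j\le y^{-\eps j/2}.
\end{equation}
Take $j=\lfloor\log q/(2\log y)\rfloor$, so that $q^{1/4}\le y^j\le q^{1/2}$. If $\gcd(a,q)>q^{1/2}$, the congruence requires $\gcd(a,q)$ to be a product of more than $j$ primes of $\cP$ and to divide $A_k$, so \eqref{div} applies. Otherwise write $A_k=A_jA'$, with independent factors, and fix $A'$. The congruence requires $\gcd(A',q)\le q^{1/2}$, and then it determines $A_j$ modulo $q/\gcd(A',q)\ge y^j$. Hence it determines $A_j$, and we apply \eqref{div} with $k=j$. In both cases the probability is at most $y^{-\eps j/2}\le q^{-\eps/8}$.
\end{proof}

In the next proof, H\"older's inequality is used to give many variables a common factor, as in Vaughan's iterative method \cite{Va}.

\begin{lemma}\label{mean}
There is an integer $r$, depending only on $\eps$, such that $I_r(k)\le y^{-(1-\eta)k}$ for every large $k\le y^{1-\eps}$.
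\end{lemma}

\begin{proof}
Let $h,\eps_0,\tau$ be the constants in \eqref{weighted} for $\kappa=\eps/16$. Put $j=\lfloor\eta k/(2h)\rfloor$ and $r_0=\lceil4/(\eta\tau)\rceil$. Let $hj\le m\le k$, and let $q$ be a value of $A_j$, so that $(y/2)^j\le q\le y^j$.

Suppose that the fraction $a/q$ has reduced denominator $q'>y^{\eta j/8}$. Split $A_m$ into $h$ independent factors, each made of at least $j$ primes. Since $j$ is large, the divisors of $q'$ exceeding $(q')^{\eps_0}$ lie between $y^4$ and $y^j$. Lemma \ref{classes} and \eqref{weighted} give $|f_m(a/q)|^{2r_0}\le y^{-j}$. There are at most $y^{\eta j/4}$ other residues $a$ modulo $q$.

Let $V$ be the sum of $r_0$ copies of $A_m$ minus the sum of $r_0$ further copies, all independent. Then
\[
\Prob(q\mid V)=\frac1q\sum_{a\bmod q}|f_m(a/q)|^{2r_0}\le2y^{\eta j/4}(2/y)^j\le y^{-(1-\eta/2)j}.
\]
For $r\ge0$, form $W$ in the same way from $2r$ copies of $A_{m-j}$, independently of $V$. It takes each value with probability at most $I_r(m-j)$. Thus
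\[
\int_0^1|f_m(\theta)|^{2r_0}|f_{m-j}(q\theta)|^{2r}\,d\theta=\Prob(V+qW=0)\le y^{-(1-\eta/2)j}I_r(m-j).
\]
As $f_m(\theta)=\E f_{m-j}(A_j\theta)$, we have $|f_m(\theta)|^{2r}\le\E|f_{m-j}(A_j\theta)|^{2r}$. Averaging over $q$, we obtain
\[
I_{r+r_0}(m)\le y^{-(1-\eta/2)j}I_r(m-j).
\]
Apply this to $m=k,k-j,\ldots$ as long as $m\ge hj$. The number $i$ of steps satisfies $i\le4h/\eta$ and $ij>k-hj\ge(1-\eta/2)k$. Since $I_0=1$, we get $I_{ir_0}(k)\le y^{-(1-\eta)k}$. The lemma follows, because $I_r(k)$ is non-increasing in $r$.
\end{proof}

We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lemma}\label{bilinear}
Let $k\le y^{1-\eps}$ be large, let $k/3\le k'<k$, and put $Y=y^k$. Assume that $\|d\theta\|>1/Y$ for $1\le d\le Y^\delta$. Then $\E|f_k(A_{k'}\theta+\phi)|\ll Y^{-c_1}$ for every real $\phi$.
\end{lemma}

\begin{proof}
We first show that, for every arc $I$ of $\R/\Z$ of length at most $1/Y$,
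\begin{equation}\label{arc}
\Prob(A_{k'}\theta+\phi\in I)\le Y^{-2\eta}.
\end{equation}
If at most one value of $A_{k'}$ is involved, this follows from \eqref{div}. Otherwise, let $m>0$ be a difference of two such values. Then $m\le y^{k'}$ and $|m\theta-a|\le1/Y$ for some integer $a$. Two such pairs $(m,a)$ and $(m',a')$ satisfy $|am'-a'm|\le2y^{k'}/Y<1$. So all the fractions $a/m$ are equal. Their reduced denominator $d$ satisfies $\|d\theta\|\le1/Y$, whence $Y^\delta<d\le y^{k'}$. All the values involved are congruent modulo $d$, and Lemma \ref{classes} gives \eqref{arc}.

Divide $\R/\Z$ into $\lceil Y\rceil$ equal arcs and put $F=|f_k|^{2r}$, with $r$ as in Lemma \ref{mean}. The trigonometric polynomial $f_k^r$ has degree at most $rY$. As in Gallagher's proof of the large sieve, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_I\max_IF\le\lceil Y\rceil\int_0^1F+\int_0^1|F'|\ll Y I_r(k)\le Y^\eta .
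\]
By \eqref{arc}, $\E F(A_{k'}\theta+\phi)\ll Y^{-\eta}$. H\"older's inequality gives the lemma with $c_1=\eta/(2r)$.
\end{proof}

We now construct a random smooth number. Let $\alpha$ be as in Theorem \ref{ht}. Since $u$ is large, we have $\alpha<1$. We claim that
\begin{equation}\label{mass}
K\le sy^{-\alpha}\le\alpha\log x\le\pi(y).
\end{equation}
The last two inequalities follow from
\begin{equation}\label{elem}
p^{-\sigma}\le\frac{\sigma\log p}{p^\sigma-1}\le1\qquad(\sigma>0).
\end{equation}
The first is clear if $\alpha\le\eps/2$. If $\alpha>\eps/2$, then $\log x\ll\sum_{p\le y}p^{-\alpha}\log p\ll y^{1-\alpha}\log y$, so that $sy^{-\alpha}\gg(\log x)/(\log y)^2\ge K\log y$. This proves \eqref{mass}. Theorem \ref{ht} now gives
\begin{equation}\label{rankin0}
x^\alpha\zeta(\alpha,y)\ll\Psi(x,y)\min\{y,\log x\}.
\end{equation}
By Rankin's bound $\Psi(w,y)\le w^\alpha\zeta(\alpha,y)$, it follows that
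\begin{equation}\label{rankin}
\Psi(x^{1-\lambda},y)\ll\Psi(x,y)\min\{y,\log x\}\exp(-\lambda K)\qquad(0<\lambda<1).
\end{equation}

For a finite measure $\Lambda$ on the set of prime powers, let $M(\Lambda)=\prod_mm^{\nu_m}$, where the $\nu_m$ are independent Poisson variables with means $\Lambda(m)$. The product of independent copies of $M(\Lambda)$ and $M(\Lambda')$ has the law of $M(\Lambda+\Lambda')$. For $\sigma>0$, define $\Lambda_\sigma(p^j)=p^{-j\sigma}/j$ for $p\in S$ and $j\ge1$, and $\Lambda_\sigma=0$ elsewhere. The exponent of $p$ in $M(\Lambda_\sigma)$ has generating function $(1-p^{-\sigma})/(1-zp^{-\sigma})$. Hence, for $N$ composed of primes of $S$ and for every $d\ge1$,
\begin{equation}\label{law}
\Prob(M(\Lambda_\sigma)=N)=N^{-\sigma}\prod_{p\in S}(1-p^{-\sigma}),\qquad\Prob(d\mid M(\Lambda_\sigma))\le d^{-\sigma}.
\end{equation}
The inequality remains true for $M(\Lambda)$ whenever $\Lambda\le\Lambda_\sigma$. This description of the zeta distribution is classical; see \cite{ABR} for the process obtained by varying $\sigma$.

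Let $U$ be the measure with mass $K/(2s)$ at each prime of $\cP$. By \eqref{mass}, $U\le\Lambda_\alpha/2$. From now on, set
\[
\Lambda=\Lambda_\alpha-U,\qquad M=M(\Lambda).
\]
The next lemma shows that $M\xi$ nearly always satisfies the hypothesis of Lemma \ref{bilinear}. The general idea of tracing concentration back to the starting point of a random walk appears, in a different setting, in \cite{BFLM}.

\begin{lemma}\label{key}
Keep the assumptions of Theorem \ref{general}. Let $K/6\le k\le K$ and $Y=y^k$. The probability that
\begin{equation}\label{bad}
M>Xy^{-K}\quad\text{and}\quad\|dM\xi\|\le1/Y\ \text{ for some $1\le d\le Y^\delta$}
\end{equation}
is $\ll(\log\log x)\exp(-c_2K)$.
\end{lemma}

\begin{proof}
Put $\ell=\log Y$. For $\sigma\ge\alpha$, set
\[
\Lambda^\sigma=\min\{\Lambda,\Lambda_\sigma\},\qquad T(\sigma)=\sum_m\Lambda^\sigma(m)\log m .
\]
We have $\Lambda_\sigma/2\le\Lambda^\sigma\le\Lambda_\sigma$, so
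\begin{equation}\label{T}
T(\sigma)\le\sum_{p\in S}\frac{\log p}{p^\sigma-1}\le2T(\sigma).
\end{equation}
The function $T$ is continuous, non-increasing, and tends to $0$. As $\Lambda^\alpha=\Lambda\ge U$, we have $\ell/3\le T(\alpha)\le\log x$. We can therefore choose $\sigma_0>\sigma_1>\cdots>\sigma_J=\alpha$ such that the numbers $T_j=T(\sigma_j)$ satisfy
\[
\ell/25\le T_0\le\ell/20,\qquad T_j=1.05\,T_{j-1},\qquad J\ll\log\log x .
\]
For every $j$, we have
\begin{equation}\label{sT}
\sigma_jT_j\ge\eps\ell/50 .
\end{equation}
This is clear if $\sigma_j\ge\eps/2$. Otherwise \eqref{elem} and \eqref{T} give $\sigma_jT_j\ge sy^{-\eps/2}/2\ge\ell$.

The measures $\Lambda^{\sigma_j}$ increase with $j$. Multiplying independent factors, we obtain random integers
\[
M_0\mid M_1\mid\cdots\mid M_J=M
\]
such that $M_j$ has the law of $M(\Lambda^{\sigma_j})$ and is independent of $M/M_j$.

We first control the size of $M_j$. Write $\sigma=\sigma_j$, $w_0=\min\{\sigma/2,1/\log y\}$ and $\sigma'=\sigma-w_0$. For real $w$ with $|w|\le w_0$,
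\[
\log\E M_j^w=\sum_m\Lambda^\sigma(m)(m^w-1)\le wT_j+w^2\sum_m\Lambda_\sigma(m)(\log m)^2m^{w_0}.
\]
The last sum equals
\[
\sum_{p\in S}\frac{\log p}{p^{\sigma'}-1}\cdot\frac{\log p}{1-p^{-\sigma'}}.
\]
The second factor is at most $\log y+1/\sigma'\le2/w_0$. Moreover, $p^\sigma-1\le(\sigma/\sigma')p^{w_0}(p^{\sigma'}-1)\le6(p^{\sigma'}-1)$. By \eqref{T}, the sum is at most $24T_j/w_0$. Markov's inequality with $w=\pm w_0/960$ shows that
\begin{equation}\label{size}
0.95\,T_j\le\log M_j\le1.05\,T_j
\end{equation}
fails with probability at most $2\exp(-c_3w_0T_j)$. Here $w_0T_j\ge\min\{\eps\ell/100,k/25\}\gg K$, by \eqref{sT}. So we may restrict attention to outcomes which satisfy \eqref{size} for all $j$.

Consider such an outcome satisfying \eqref{bad}, say $|dM\xi-a|\le1/Y$. Then
\begin{equation}\label{approx}
\Bigl|\frac M{M_j}\,\xi-\frac a{dM_j}\Bigr|\le\frac1{YM_j}\qquad(0\le j\le J).
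\end{equation}
Let $d_j$ be the reduced denominator of $a/(dM_j)$. For $j=J$, the right-hand side of \eqref{approx} is less than $y^K/X$, and $d_J/[d_J]_S\le d\le y^K$. Thus \eqref{dioph} forces $d_J>x^\eps\ge\exp(\eps T_J)$.

Let $j$ be the least index with $d_j>\exp(\eps T_j)$. If $j\ge1$, then $d_j\le d_{j-1}M_j/M_{j-1}$, and \eqref{size} gives
\[
\log d_j\le\eps T_j+(1.05-0.95/1.05)T_j\le T_j/4 .
\]
If $j=0$, then $\log d_0\le\delta\ell+1.05\,T_0\le\ell/4$. In both cases
\[
d_j\le E_j:=\exp\bigl((\ell+T_j)/4\bigr),\qquad\text{while}\qquad1/(YM_j)\le E_j^{-3}.
\]
Since $E_j>2$, at most one rational number with denominator at most $E_j$ lies within $E_j^{-3}$ of $\xi M/M_j$. Let $d_j^*$ be its denominator when it exists, and put $d_j^*=1$ otherwise. We have shown that, for some $j\le J$ and some $d\le Y^\delta$,
\begin{equation}\label{event}
d_j^*>\exp(\eps T_j)\quad\text{and}\quad d_j^*\mid dM_j .
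\end{equation}

Now fix $j$ and $d$. The integer $d_j^*$ is a function of $M/M_j$, so it is independent of $M_j$. If \eqref{event} holds, then $M_j$ is divisible by $d_j^*/\gcd(d_j^*,d)$, which exceeds $\exp(\eps T_j/2)$ because $\delta\ell\le\eps T_0/2$. By \eqref{law} and \eqref{sT}, the event \eqref{event} has probability at most
\[
\exp(-\eps\sigma_jT_j/2)\le Y^{-2\delta}.
\]
The sum over $j$ and $d$ is at most $(J+1)Y^{-\delta}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $N^*=M(U)M$, with independent factors. It has the law of $M(\Lambda_\alpha)$. Put $\omega(N)=(N/x)^\alpha$ for $X<N\le x$, and $\omega(N)=0$ otherwise. By \eqref{law}, the sum to be estimated has modulus at most $x^\alpha\zeta(\alpha,y)\,|\E\,\omega(N^*)e(N^*\xi)|$. In view of \eqref{rankin0}, it is enough to prove that
\begin{equation}\label{goal}
|\E\,\omega(N^*)e(N^*\xi)|\ll(\log\log x)\exp(-c_4K).
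\end{equation}

The number $\nu$ of prime factors of $M(U)$ is a Poisson variable of mean $K/2$. It lies in $[K/4,K]$, except with probability $\ll\exp(-c_5K)$. We condition on a value of $\nu$ in this interval, and put $k'=\lfloor\nu/3\rfloor$, $k=\nu-k'$ and $Y=y^k$. Then $N^*=A_kA_{k'}M$, with three independent factors.

The values $M\le Xy^{-K}$ contribute nothing to \eqref{goal}, and those satisfying \eqref{bad} are handled by Lemma \ref{key}. Fix any other value of $M$. Then Lemma \ref{bilinear} applies to $\theta=M\xi$. For every $B \ge 1$, partial summation gives
\[
\Bigl|\sum_{1\le A\le Y}\omega(AB)e(-A\phi)\Bigr|\le\min\{Y,1/\|\phi\|\}.
\]
By Fourier inversion,
\[
|\E\,\omega(A_kB)e(A_kB\xi)|\le\int_0^1\min\{Y,1/\|\phi\|\}\,|f_k(B\xi+\phi)|\,d\phi .
\]
Take $B=A_{k'}M$ and average over $A_{k'}$. By Lemma \ref{bilinear}, the result is $\ll Y^{-c_1}\log Y$. This proves \eqref{goal}.
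\end{proof}

To deduce Theorem \ref{weyl}, we may assume that $\eps\le1/10$. Apply Theorem \ref{general} with $\eps/2$ in place of $\eps$, and with
\[
b=1,\qquad K=\lfloor y^{1-\eps/2}\rfloor,\qquad X=x^{1-\eps/2}.
\]
As $y_0\le y\le\log x$, condition \eqref{Krange} holds and $y^K<x^{\eps/2}$. So \eqref{minor} implies \eqref{dioph}. The terms $N\le X$ are bounded by \eqref{rankin}. The whole sum is $\ll\Psi(x,y)\,y\,(\log\log x)\exp(-c_6K)$, which gives Theorem \ref{weyl} when $y_0$ is large.

\section{Proofs of Theorems \ref{normal} and \ref{clt}}

Let $\cO=\Z$ in base $b$, and $\cO=\Z[\gamma]$ in the Zeckendorf case. A bar denotes Galois conjugation, which is trivial on $\Z$. For $H\ge1$, let $\cO(H)$ be the set of $\beta\in\cO$ with $|\beta|,|\bar\beta|\le H$. It has $O(H^2)$ elements. We shall apply the results of Section 2 to numbers of the form
\begin{equation}\label{xi}
\xi=\beta_1g^{-t_1}+\cdots+\beta_kg^{-t_k},\qquad\beta_i\in\cO(H),
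\end{equation}
with integers $0\le t_i\le T$. They satisfy Liouville's inequality
\begin{equation}\label{liou}
|\xi-a/d|\ge(3kHd^2g^T)^{-1}\quad\text{whenever $\xi\ne a/d$.}
\end{equation}
This is obvious in base $b$. In the Zeckendorf case we may assume that $|\xi-a/d|\le1$. Then $d\xi-a$ is a nonzero algebraic integer whose conjugate has modulus at most $3kHd\gamma^T$, and \eqref{liou} follows.

Put $\chi_t(N)=1$ if the digit $u_t$ of $N$ is nonzero, and $\chi_t(N)=0$ otherwise. The detection of Zeckendorf digits on a two-dimensional torus is well known, see \cite{DrSt,DMS}. We prove the version which we need.

\begin{lemma}\label{detect}
For every $H\ge1$ there exist real-valued functions
\[
\Phi^\pm(z)=\sum_{\beta\in\cO(H)}a^\pm_\beta e(\beta z)\qquad(z\in\R),
\]
with $\Phi^\pm\ll1$, $a_\beta^\pm\ll1$ and $a_0^\pm=\mu+O(H^{-1/2})$, such that
\[
\Phi^-(Ng^{-t})\le\chi_t(N)\le\Phi^+(Ng^{-t})\quad\text{for $N\ge0$, $t \ge 1$ and $g^t\ge H$.}
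\]
The implied constants depend only on $g$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large. Consider first the Zeckendorf case. The lattice $L=\{(\beta,\bar\beta):\beta\in\cO\}$ has covolume $\sqrt5$. The characters of $\R^2/L$ are the maps $(z,z')\mapsto e((\beta z-\bar\beta z')/\sqrt5)$, with $\beta\in\cO$. At the point $Q=(\sqrt5N\gamma^{-t-1},0)$, they take the values $e(\beta\gamma^{-1}N\gamma^{-t})$, and $\beta\gamma^{-1}\in\cO$.

Since $\sqrt5\,G_i=\gamma^{i+1}-\bar\gamma^{i+1}$, we have, modulo $L$,
\[
Q\equiv\Bigl(\sum_{i\le t}u_i\gamma^{i-t},\ -\sum_{i>t}u_i\bar\gamma^{i-t}\Bigr)+O(\gamma^{-t}).
\]
According as $u_t=0$ or $u_t=1$, the main term lies in
\[
R_0=[0,1]\times[-\gamma^{-1},1]\quad\text{or in}\quad R_1=[1,\gamma]\times[-\gamma^{-1},\gamma^{-2}].
\]
The sides of $R_1$ have lengths $\gamma^{-1}$ and $1$, and $|\beta\bar\beta|\ge1$ for $\beta\ne0$. So $R_1$ embeds in $\R^2/L$, where its normalized measure is $\mu$. If $R_0+(\beta,\bar\beta)$ met the interior of $R_1$, we would have $0<\beta<\gamma$ and $-\gamma<\bar\beta<1$. Writing $\beta=m+m'\gamma$, we would get either $m'=0$ and $0<m<1$, or $m'=1$ and $-1<m<0$. Both are impossible. Hence $\chi_t(N)=\mathbf 1_{R_1}(Q)$ on the torus, unless $Q$ is within $O(1/H)$ of the boundary of $R_1$.

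Enlarge, respectively shrink, $R_1$ by a large constant times $H^{-1/2}$. Convolve the two indicator functions with a Fej\'er kernel on $\R^2/L$, whose order is a small constant times $H$. This kernel has mass $O(H^{-1/2})$ outside the ball of radius $H^{-1/2}$. After adding, respectively subtracting, a constant $O(H^{-1/2})$, and evaluating at $Q$, we obtain $\Phi^+$ and $\Phi^-$.

In base $b$, we have $\chi_t(N)=1$ exactly when the fractional part of $Nb^{-t}$ lies in $[1/b,1)$. The same smoothing applies on $\R/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Fix $\lambda\le\eps/2$, positive and small in terms of $\eps$ and $g$. Put
\[
n=\log_gx,\qquad H=\lambda^{-2},\qquad k=\lceil y^{1-\eps/2}\rceil ,
\]
and let $\cT$ be the set of integers in $[\lambda n,(1-\lambda)n]$. Means and proportions are taken over the $y$-smooth integers $N\le x$.

Let $\xi\ne0$ be of the form \eqref{xi}, with $2k$ terms and all $t_i$ in $\cT$. Then $|\xi|<x^{-\lambda/5}$, so $\xi$ is not a fraction with denominator at most $x^{\lambda/5}$. By \eqref{liou}, it satisfies \eqref{minor} with $\lambda/5$ in place of $\eps$. Since $\log\log\log x\le y^{1-\eps/2}$, Theorem \ref{weyl} shows that the mean of $e(N\xi)$ has modulus at most
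\[
\Delta=\exp(-y^{1-\eps/4}).
\]

Let $m$ be the least integer with $g^m>k$, and let $\cT'$ be the intersection of $\cT$ with a class modulo $m$. Two sums of $k$ terms $g^{-t}$, with $t\in\cT'$, are equal only if their terms agree up to order. Indeed, after common terms are cancelled, the largest remaining term would exceed the whole opposite side. Hence, for $\beta\ne0$ in $\cO(H)$, the mean of $|\sum_{t\in\cT'}e(\beta Ng^{-t})|^{2k}$ is at most $(k|\cT'|)^k+\Delta|\cT'|^{2k}$. As $|\cT'|\gg\log x/\log\log x$ and $y\le\log x$, the proportion of $N$ for which
\[
\Bigl|\sum_{t\in\cT'}e(\beta Ng^{-t})\Bigr|>\lambda^5|\cT'|
\]
is at most $(\lambda^{-10}k/|\cT'|)^k+\lambda^{-10k}\Delta\le2\exp(-k)$.

Discard these $N$, for all $\beta$ and all $m$ classes. Discard also the integers $N\le x^{1-\lambda}$, which we count by \eqref{rankin} with $K=k$. The total proportion discarded is at most $\exp(-y^{1-\eps})$. For the remaining $N$, Lemma \ref{detect} gives
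\[
\sum_{t\in\cT}\chi_t(N)=\bigl(\mu+O(H^{-1/2})+O(H^2\lambda^5)\bigr)|\cT|=\mu n+O(\lambda n).
\]
There are $O(\lambda n)$ other digits, and $\log_gN=n+O(\lambda n)$. These implied constants depend only on $g$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We compare moments with those of a uniformly distributed integer, as Bassily and K\'atai \cite{BaKa} did for polynomial sequences. In the Zeckendorf case, set $b=1$. Put $K=\lfloor(\log\log x)^{1+\eps/2}\rfloor$.

Removing from $N$ the primes which divide $b$, we see that $|\cA|\ge\Psi(x,y)(2\log x)^{-b}$. Split $\cA$ into the $O(\log x)$ sets $\cA_n=\cA\cap[G_n,G_{n+1})$. It suffices to prove the limit law uniformly on those $\cA_n$ for which
\begin{equation}\label{large}
|\cA_n|\ge|\cA|/(\log x)^2 .
\end{equation}
By \eqref{rankin}, such a set contains an integer greater than $\sqrt x$. Thus $n\asymp\log x$, and $y^K=g^{o(n^{1/3})}$.

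Fix an integer $k\ge1$, on which implied constants may now depend. Put $H=n^{2k}$, and let $\cT$ be the set of integers in $[n^{1/3},n-n^{1/3}]$. Write $\E_1$ for the mean over $\cA_n$, and $\E_2$ for the mean over all integers in $[0,G_{n+1})$. We claim that, if $\xi\ne0$ is of the form \eqref{xi} with all $t_i$ in $\cT$, then
\begin{equation}\label{claim}
|\E_1e(N\xi)|+|\E_2e(N\xi)|\ll_Bn^{-B}\quad\text{for every $B>0$.}
\end{equation}
By \eqref{liou} and the trivial bound,
\begin{equation}\label{two}
g^{-n+n^{1/3}/2}\le|\xi|\le g^{-n^{1/3}/2}.
\end{equation}
Summing a geometric progression gives \eqref{claim} for $\E_2$.

For $\E_1$, we apply Theorem \ref{general} with $X=G_n-1$, with $\min\{x,G_{n+1}-1\}$ in place of $x$, and with $\min\{\eps/10,1/(2k+4)\}$ in place of $\eps$. Condition \eqref{Krange} holds. By \eqref{large}, the conclusion of that theorem implies \eqref{claim}, so we only have to check \eqref{dioph}. If it fails, there is an irreducible fraction $a/d$ with
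\[
|\xi-a/d|\le y^K/X,\qquad d^2\ll g^{n/(k+2)},\qquad d/[d]_S\le y^K .
\]
Divide $(0,n]$ into $k+1$ equal intervals. One of them, say $(T,T+n/(k+1)]$, contains no $t_i$. Let $\xi'$ be the sum of the terms of \eqref{xi} with $t_i\le T$. Then
\[
|\xi'-a/d|\le g^{-T-n/(k+1)+o(n)},
\]
and \eqref{liou} forces $\xi'=a/d$. In the Zeckendorf case, $\xi'$ is an algebraic integer, so $d=1$. In base $b$, the integer $d$ divides a power of $b$, so $[d]_S=1$. In both cases $d\le y^K$. The upper bound in \eqref{two} gives $|a/d|<y^{-K}$, hence $a=0$. This contradicts the lower bound in \eqref{two}, and \eqref{claim} is proved.

Let $j\le k$ and $t_1,\ldots,t_j\in\cT$. By Lemma \ref{detect},
\[
\prod_{i=1}^j\chi_{t_i}(N)=\prod_{i=1}^j\Phi^+(Ng^{-t_i})+O\Bigl(\sum_{i=1}^j(\Phi^+-\Phi^-)(Ng^{-t_i})\Bigr).
\]
By \eqref{claim}, both means of the error term are $O(H^{-1/2})$. The main term expands into $O(H^{2k})$ exponentials $e(N\xi)$ with bounded coefficients. Those with $\xi=0$ contribute equally to $\E_1$ and $\E_2$, and the others are negligible by \eqref{claim}. So the two means of $\prod_i\chi_{t_i}(N)$ differ by $O(n^{-k})$. Setting
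\[
Z^*(N)=n^{-1/2}\sum_{t\in\cT}(\chi_t(N)-\mu),
\]
we conclude that, for every fixed $k$,
\begin{equation}\label{moments}
\E_1Z^*(N)^k-\E_2Z^*(N)^k\longrightarrow0 .
\end{equation}

It is classical that, under $\E_2$, the moments of $(Z(N)-\mu n)/\sqrt n$ tend to those of the centred normal law of variance $v$. In base $b$, the digits are independent. In the Zeckendorf case (compare \cite{MiWa}), the polynomials $D_n(w)=\sum_{0\le N<G_{n+1}}w^{Z(N)}$ satisfy $D_n=D_{n-1}+wD_{n-2}$. The dominant root $\rho(w)=(1+\sqrt{1+4w})/2$ satisfies
\[
\log\rho(\exp\theta)=\log\gamma+\mu\theta+v\theta^2/2+O(\theta^3)
\]
near $\theta=0$, which gives the convergence of the moment generating functions.

Now $Z^*(N)=(Z(N)-\mu n)/\sqrt n+O(n^{-1/6})$ for all $N<G_{n+1}$. So the moments of $Z^*$ have the same limits under $\E_2$, and by \eqref{moments} under $\E_1$ as well. The normal law is determined by its moments, and $\log_gN=n+O(1)$ on $\cA_n$. This proves the theorem.
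\end{proof}

\section{Further remarks}

We first show that Theorem \ref{weyl} is close to optimal. Let $\eps\le1/4$, let $x$ be large and $2\le y\le\log x$. Let $q$ be the power of $2$ in $(\sqrt x/2,\sqrt x]$. The average of the exponential sum over $\xi=a/q$, $0\le a<q$, is
\[
\Psi(x/q,y)\ge\Psi(\sqrt x,y)\ge2^{-\pi(y)}\Psi(x,y),
\]
since every integer is a square times a squarefree number. At most $x^\eps$ of these $\xi$ have reduced denominator at most $x^\eps$, and the others satisfy \eqref{minor}. As $2^{\pi(y)}=x^{o(1)}$, one of the latter gives a sum of modulus at least $2^{-\pi(y)-1}\Psi(x,y)$.

\medskip

Theorem \ref{bourgain} is used only in Lemma \ref{mean}. For $k\le y^{\eta/2}$, that lemma holds with $r=1$, because $I_1(k)\le(k/s)^k$. So Theorem \ref{weyl}, with $y^{1-\eps}$ replaced by a small power of $y$, does not depend on sum-product estimates.

\medskip

Theorems \ref{normal} and \ref{clt}, together with the counting argument of \cite{CoEr} for larger $y$, show that almost all $y$-smooth integers $N\le x$ have $(\mu+o(1))\log_\gamma N$ Zeckendorf digits in the whole range $(\log\log\log x)^{1+\eps}\le y\le x$. The lower limit comes from the factor $\log\log x$ in Lemma \ref{key}, which counts the scales. Our results therefore do not cover a fixed set of primes, such as the powers of $3$. Nor do they improve the bounds of \cite{St,BuKa,Bu19} for an individual integer, since we do not show that the exceptional sets are empty.

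\begin{thebibliography}{99}

\bibitem{ABR} K. S. Alexander, K. Baclawski and G.-C. Rota, \emph{A stochastic interpretation of the Riemann zeta function}, Proc. Nat. Acad. Sci. U.S.A. 90 (1993), 697--699.

\bibitem{BaKa} N. L. Bassily and I. K\'atai, \emph{Distribution of the values of $q$-additive functions on polynomial sequences}, Acta Math. Hungar. 68 (1995), 353--361.

\bibitem{Bo} J. Bourgain, \emph{The sum-product theorem in $\Z_q$ with $q$ arbitrary}, J. Anal. Math. 106 (2008), 1--93.

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011), 231--280.

\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems 29 (2009), 1705--1722.

\bibitem{Br} R. de la Bret\`eche, \emph{Sommes d'exponentielles et entiers sans grand facteur premier}, Proc. London Math. Soc. 77 (1998), 39--78.

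\bibitem{Bu18} Y. Bugeaud, \emph{On the digital representation of integers with bounded prime factors}, Osaka J. Math. 55 (2018), 315--324.

\bibitem{Bu19} Y. Bugeaud, \emph{On the Zeckendorf representation of smooth numbers}, arXiv:1909.03863.

\bibitem{Bu26} Y. Bugeaud, \emph{On the binary representation of powers of $3$}, arXiv:2608.23017.

\bibitem{BuKa} Y. Bugeaud and H. Kaneko, \emph{On the digital representation of smooth numbers}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 533--540.

\bibitem{CoEr} A. H. Copeland and P. Erd\H os, \emph{Note on normal numbers}, Bull. Amer. Math. Soc. 52 (1946), 857--860.

\bibitem{DMS} M. Drmota, C. M\"ullner and L. Spiegelhofer, \emph{Primes as sums of Fibonacci numbers}, arXiv:2109.04068.

\bibitem{DrSt} M. Drmota and W. Steiner, \emph{The Zeckendorf expansion of polynomial sequences}, J. Th\'eor. Nombres Bordeaux 14 (2002), 439--475.

\bibitem{FoTe} \'E. Fouvry and G. Tenenbaum, \emph{Entiers sans grand facteur premier en progressions arithm\'etiques}, Proc. London Math. Soc. 63 (1991), 449--494.

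\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{Ha} A. J. Harper, \emph{Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers}, Compos. Math. 152 (2016), 1121--1158.

\bibitem{HaSh} M. Hauck and I. E. Shparlinski, \emph{Smooth numbers with few non-zero binary digits}, arXiv:2212.10209.

\bibitem{HiTe} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.

\bibitem{MiWa} S. J. Miller and Y. Wang, \emph{From Fibonacci numbers to central limit type theorems}, J. Combin. Theory Ser. A 119 (2012), 1398--1413.

\bibitem{St} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. reine angew. Math. 319 (1980), 63--72.

\bibitem{Va} R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. 162 (1989), 1--71.

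\end{thebibliography}

\end{document}
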